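\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1.0in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\dam}{dam}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\minlin}[1]{\textnormal{\textsc{Min-2-Lin}}\ensuremath{(#1)}}
\newcommand{\GAP}[1]{\ensuremath{\textnormal{\textsc{Gap}}_{#1}}}
\newcommand{\Improve}[1]{\ensuremath{\textnormal{\textsc{Improve}}_{#1}}}

\title{A Short Proof of Parameterized Approximability\\
for Linear Equations over Bergen Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

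\begin{abstract}
In the \minlin{R} problem one is given linear equations over a ring $R$, each
in at most two variables, and seeks an assignment that violates at most $k$ of
them. Dabrowski, Jonsson, Ordyniak, Osipov, and Wahlstr\"om [arXiv-2024] proved
that the problem has a constant-factor FPT-approximation whenever $R$ is a
\emph{Bergen ring}. Their proof combines shadow removal with a theory of
conformal cuts and several stages of branching. We give a short proof whose
only external ingredient is Menger's theorem. The algorithm is deterministic,
runs in time $2^{O(k)}n^{O(1)}$ for fixed $R$, and has factor $2\ell$, where
$\ell\le\log_2|R|$ is the length of the chain of ideals in the definition of a
Bergen ring. The original factor is at least $2^\ell$. We write each variable
as a sum of new variables and compare two assignments to the resulting system.
A small separator between their violated equations yields a better solution
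directly, while many disjoint paths allow us to improve one of the two
assignments over a smaller ideal.
\end{abstract}

\section{Introduction}

We first recall what is known about the problem, from the side of rings and
from the side of constraint satisfaction. We then state the result and explain
how its proof differs from earlier ones.

\paragraph{Ring background.}
Fix a finite commutative ring $R$. The problem \minlin{R} asks whether a system
of two-variable linear equations over $R$ becomes consistent after at most $k$
deletions. It contains \textsc{Edge Bipartization} already for $R=\ZZ_2$. With
parameter $k$, it is fixed-parameter tractable (FPT) over fields, but W[1]-hard
over rings such as $\ZZ_6$~\cite{DJOOW23}. Dabrowski, Jonsson, Ordyniak,
Osipov, and Wahlstr\"om~\cite{DJOOW24} therefore turned to approximation. Their
main theorem~\cite[Theorem~12]{DJOOW24} gives a randomized constant-factor
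FPT-approximation for every \emph{Bergen ring}. This class contains all finite
chain rings and many others, for example
$\ZZ_2[\mathsf{x},\mathsf{y}]/(\mathsf{x}^2,\mathsf{xy},\mathsf{y}^2)$. By
taking direct sums, they obtain approximability for all finite principal ideal
rings. They also prove complementary lower bounds, which we do not revisit.

\paragraph{CSP background.}
\minlin{R} is a finite-domain \textsc{MinCSP}, and algorithms for it have drawn
on the graph separation tools developed for such problems. The proof
in~\cite{DJOOW24} rests on shadow removal, i.e.\ random sampling of important
separators~\cite{MR14,CCHM15}. The sampling step succeeds with probability
$2^{-O(k^2)}$ and can be derandomized. Two later papers by the same authors
obtain better factors in the special case $R=\ZZ_{p^d}$. The
first~\cite{DJOOW25} streamlines the shadow removal argument and reaches
factor~$2$. The second~\cite{DJOOW26} gives an exact FPT algorithm, using an
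extension of shadow removal to biased graphs and the Boolean \textsc{MinCSP}
algorithm based on flow augmentation~\cite{KKPW23}. For arbitrary Bergen rings
we know of no earlier proof besides the original one.

\paragraph{Summary of results.}
We prove the main theorem of~\cite{DJOOW24} without any of these tools, and in
a stronger form.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{If $R$ is a Bergen ring with a witness
of length $\ell$, then \minlin{R} has a deterministic factor-$2\ell$
FPT-approximation algorithm with running time $2^{O(k)}n^{O(1)}$
(Theorem~\ref{thm:main}).}}
\medskip

\noindent
The factor that \cite{DJOOW24} derives from the same witness is a product of
$\ell$ integers, each at least~$2$. Ours is therefore never larger.

\paragraph{FPT approximation algorithm.}
A Bergen ring comes with a chain of ideals $R=I_0\supset\dots\supset
I_\ell=\{0\}$ and a partition of each $I_i$ into classes. The class of an
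element determines it modulo $I_{i+1}$. The algorithm of~\cite{DJOOW24} selects
one class for each variable and then moves to the next ideal. This raises two
difficulties. The selection is made by a cut, which has to be \emph{conformal},
meaning that it never selects two classes for one variable. Moreover, a cheap
cut may leave an expensive instance over the next ideal, and shadow removal is
needed to anticipate this.

We remove the first difficulty by linearity. We write each variable $v$ as a
sum $\sum_C v_C$ with one summand per non-zero class, and we cut each equation
into pieces that together imply it. Every assignment to the summands then gives
an assignment to the original variables, however many summands are non-zero.

We remove the second difficulty by not committing to a cut in advance. We keep
two assignments to the summands: the zero assignment, and an assignment $\beta$
that gives each $v_C$ the residue of $C$ modulo $I_{i+1}$. Menger's theorem is
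applied to their two sets of violated equations. If there is a small separator,
we use $\beta$ on one side and zero on the other, and we are done. If there are
many disjoint paths, then a good solution breaks only a few of them. The ends
of the unbroken paths are equations that can be repaired by changing $\beta$
within $I_{i+1}$. A recursive call thus improves $\beta$, and we try again.

Several ingredients come from earlier work. The descent along the ideals, the
translation that makes equations homogeneous, and the pairing of classes across
an equation are from~\cite{DJOOW24}; our split system is their class assignment
graph, read as a system of equations. Networks with one vertex per variable and
value also appear in~\cite{IWY16}, and charging a violated equation only twice
appears in~\cite{DJOOW25}. Guessing the solution on a few violated constraints
and then computing a cut is the pattern of iterative
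compression~\cite{RSV04,GGHNW06}. Combining two assignments along a minimum cut
is known in computer vision as a fusion move~\cite{LRRB10}. What we add is the
summation over classes and the use of disjoint paths to drive the recursion.

\medskip
\noindent{\bf Roadmap.}
Section~\ref{sec:prelims} contains the definitions,
Section~\ref{sec:algorithm} the entire proof, and
Section~\ref{sec:discussion} some closing remarks.

\section{Preliminaries}\label{sec:prelims}

Let $P$ and $Q$ be sets of vertices in an undirected graph. A \emph{$P$--$Q$
path} starts in $P$ and ends in $Q$; a single vertex of $P\cap Q$ counts as
such a path. A \emph{$P$--$Q$ separator} is a set of vertices that meets every
$P$--$Q$ path. It may intersect $P\cup Q$.

\begin{theorem}[Menger; see {\cite[Chapter~9]{Sch03}}]\label{thm:menger}
Given a graph, vertex sets $P,Q$ and an integer $m\ge0$, one can find in
polynomial time either a $P$--$Q$ separator of size less than $m$, or $m$
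pairwise vertex-disjoint $P$--$Q$ paths.
\end{theorem}

\subsection{Linear Equations over a Ring}

Throughout, $R$ is a fixed finite commutative ring with $1\ne0$, and constants
in $O(\cdot)$ may depend on it. An \emph{equation} is a linear equation over
$R$ in at most two variables, with like terms collected. We write $V(e)$ for
the set of variables with non-zero coefficient in $e$, and $V(L)=\bigcup_{e\in
L}V(e)$. A \emph{system} $S$ is a multiset of equations on a set $V$ of
variables. Copies of an equation are treated as distinct, and the size of the
system is $n=|V|+|S|$.

For an assignment $\alpha\colon V\to R$, let $\viol_S(\alpha)$ be the set of
equations it violates, and let $\cost_S(\alpha)=|\viol_S(\alpha)|$. The
subscript is omitted when only one system is under discussion. The all-zero
assignment $\zero$ satisfies exactly the homogeneous equations. For an ideal
$I$, two assignments are \emph{congruent modulo $I$} if their difference takes
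all its values in $I$.

\subsection{Approximation}

An instance of \minlin{R} consists of a system $S$, in which some equations may
be marked \emph{crisp}, and an integer $k\ge0$. A \emph{solution} is an
assignment that satisfies all crisp equations. A \emph{factor-$\gamma$
FPT-approximation algorithm} runs in time $f(k)n^{O(1)}$ for a computable $f$,
and either outputs a solution of cost at most $\gamma k$ or correctly reports
that none has cost at most $k$. In particular, it solves
\GAP{\gamma}-\minlin{R}, the problem of telling instances with a solution of
cost at most $k$ from those without a solution of cost at most $\gamma k$.

\subsection{Bergen Rings}

\begin{definition}[\cite{DJOOW24}]\label{def:bergen}
The ring $R$ is \emph{Bergen} if there are ideals $R=I_0\supsetneq
I_1\supsetneq\dots\supsetneq I_\ell=\{0\}$ and, for each $i<\ell$, an
equivalence relation $\equiv_i$ on $I_i$ whose classes are cosets of ideals,
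such that for all $p,q\in I_i$ and $r\in R$:
\begin{enumerate}
\itemsep0em
\item[(B1)] $\{0\}$ is a class of $\equiv_i$;
\item[(B2)] if $p\equiv_i q$, then $rp\equiv_i rq$;
\item[(B3)] if $rp\equiv_i rq$ and $rp\neq0$, then $p\equiv_i q$;
\item[(B4)] if $p\equiv_i q$, then $p-q\in I_{i+1}$.
\end{enumerate}
These ideals and relations form a \emph{Bergen witness} of \emph{length}
$\ell$.
\end{definition}

Conditions (B1)--(B3) are the \emph{matching} property of~\cite{DJOOW24}. Each
ideal in the chain is at most half the size of the previous one, so
$1\le\ell\le\log_2|R|$. For example, $\ZZ_4$ has a witness with $I_1=\{0,2\}$,
where $\equiv_0$ has the classes $\{0\},\{2\},\{1,3\}$ and $\equiv_1$ is
equality.

\section{Approximation Algorithm for Bergen Rings}\label{sec:algorithm}

In this section we fix a Bergen witness and prove the following.

\begin{theorem}\label{thm:main}
Let $R$ be a Bergen ring with a witness of length $\ell$. Then \minlin{R} has a
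deterministic factor-$2\ell$ FPT-approximation algorithm with running time
$2^{O(k)}n^{O(1)}$. In particular, \GAP{2\ell}-\minlin{R} is fixed-parameter
tractable.
\end{theorem}

Section~\ref{ssec:overview} reduces the theorem to a lemma about improving a
given assignment. Section~\ref{ssec:split} describes the splitting of
variables, Section~\ref{ssec:menger} treats the two outcomes of Menger's
theorem, and Section~\ref{ssec:improve} proves the lemma.

\subsection{Technical Overview}\label{ssec:overview}

Changing an assignment $\alpha$ into an assignment $\varphi$ repairs some
equations and breaks others. The \emph{damage} counts each broken equation once
for each of its variables that was changed:
\[
  \dam_S(\alpha,\varphi)=\bigl|\{(e,v) :
  e\in\viol_S(\varphi)\setminus\viol_S(\alpha),\ v\in V(e),\
  \varphi(v)\ne\alpha(v)\}\bigr|.
\]
A broken equation has one or two changed variables, so
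\begin{equation}\label{eq:damage}
  |\viol(\varphi)\setminus\viol(\alpha)|\;\le\;\dam(\alpha,\varphi)\;\le\;
  2\,|\viol(\varphi)\setminus\viol(\alpha)|.
\end{equation}
Let $L\subseteq\viol_S(\alpha)$ and $0\le i\le\ell$. An \emph{$i$-certificate}
for $(S,\alpha,L)$ is an assignment $\varphi$ that is congruent to $\alpha$
modulo $I_i$ and satisfies more than $(\ell-i)\cdot\dam_S(\alpha,\varphi)$
equations of $L$.

\begin{lemma}\label{lem:improve}
For each $0\le i\le\ell$ there is a deterministic algorithm
$\Improve{i}(S,\alpha,L)$, where $L\subseteq\viol_S(\alpha)$, with running time
$2^{O(|L|)}n^{O(1)}$ and the following properties.
\begin{enumerate}[(a)]
\itemsep0em
\item It either fails, or returns an assignment that is congruent to $\alpha$
modulo $I_i$ and has strictly smaller cost than $\alpha$.
\item It does not fail if $(S,\alpha,L)$ has an $i$-certificate.
\end{enumerate}
\end{lemma}

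\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace each crisp equation by $2\ell k+1$ ordinary copies, so that every
assignment of cost at most $2\ell k$ satisfies it. Start with $\alpha=\zero$.
While $\cost(\alpha)>2\ell k$, choose any $L\subseteq\viol(\alpha)$ of size
$2\ell k+1$ and replace $\alpha$ by $\Improve{0}(S,\alpha,L)$. If a call fails,
reject; otherwise output the final $\alpha$. Every successful call lowers the
cost, so there are at most $|S|$ calls and the time bound follows.

Suppose that some $\varphi$ has cost at most $k$, and consider any call. Let
$j$ be the number of equations of $L$ that $\varphi$ violates. Then
$\dam(\alpha,\varphi)\le2(k-j)$ by~\eqref{eq:damage}, while $\varphi$ satisfies
$2\ell k+1-j>2\ell(k-j)$ equations of $L$. Since $I_0=R$, the assignment
$\varphi$ is a $0$-certificate, and the call does not fail.
\end{proof}

\subsection{Splitting the Variables}\label{ssec:split}

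Fix $i<\ell$ and let $\Gamma$ be the set of classes of $\equiv_i$ other than
$\{0\}$. Let $S$ be a system on $V$, let $L\subseteq\viol_S(\zero)$, and let
$g\colon V(L)\to I_i$. Denote by $m$ the number of equations of $L$ that $g$
satisfies.

The \emph{split system} $S^*$ has a variable $v_C$ for every $v\in V$ and
$C\in\Gamma$. An assignment $\varphi$ with values in $I_i$, possibly partial,
is split into $\varphi^*$, and an assignment $\sigma$ to the new variables is
summed into $\overline{\sigma}$:
\[
  \varphi^*(v_C)=\begin{cases}\varphi(v)&\text{if }\varphi(v)\in C,\\
  0&\text{otherwise,}\end{cases}
  \qquad\qquad
  \overline{\sigma}(v)=\sum_{C\in\Gamma}\sigma(v_C).
\]
Note that summing $\varphi^*$ gives back $\varphi$. The equations of $S^*$ are
the following \emph{pieces}, where each $e\in S$ contributes its own copies.
\begin{itemize}
\item If $e\in L$ is satisfied by $g$, its pieces are $v_C=g^*(v_C)$ for all
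$v\in V(e)$ and $C\in\Gamma$.
\item Let $e$ be homogeneous with two variables, say $au=bv$. By (B2), each of
the sets $aC$ and $bD$ with $C,D\in\Gamma$ lies within one class. \emph{Pair}
the terms $au_C$ and $bv_D$ if $aC$ and $bD$ lie in the same class and this
class is not $\{0\}$. By (B3), no term has two partners. The pieces of $e$ are
$au_C=bv_D$ for each pair, and $au_C=0$ or $0=bv_D$ for each unpaired term.
\item If $e$ is homogeneous with one variable, say $au=0$, its pieces are
$au_C=0$ for all $C\in\Gamma$.
\end{itemize}
Other equations have no pieces. For instance, over $\ZZ_4$ with $O=\{1,3\}$ and
$E=\{2\}$, the pieces of $u=2v$ are $u_E=2v_O$, $u_O=0$ and $0=2v_E$.

Call an assignment $\psi$ to a system \emph{clean} if it satisfies all
non-homogeneous equations and, for every equation $e$ that it satisfies, it is
either zero on all of $V(e)$ or non-zero on all of $V(e)$.

\begin{lemma}\label{lem:split}
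The split system has the following properties.
\begin{enumerate}[(a)]
\itemsep0em
\item If $\cost_{S^*}(\sigma)<m$, then
$\cost_S(\overline{\sigma})<\cost_S(\zero)$.
\item If $\varphi\colon V\to I_i$ extends $g$, then $\varphi^*$ is clean and
$\dam_{S^*}(\zero,\varphi^*)\le\dam_S(\zero,\varphi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $e$ be homogeneous, or one of the $m$ equations of $L$ satisfied by
$g$. If $\sigma$ satisfies all pieces of $e$, then $\overline{\sigma}$
satisfies $e$. In the first case this follows by adding up the pieces, and in
the second case $\overline{\sigma}$ equals $g$ on $V(e)$. Hence
$\overline{\sigma}$ violates fewer than $m$ equations of these two kinds, and
$S$ has only $\cost_S(\zero)-m$ other equations.

(b) The non-homogeneous pieces have the form $v_C=g^*(v_C)$, and $\varphi^*$
satisfies them. A piece with two variables is a pair $au_C=bv_D$, so $0\notin
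aC$ and $0\notin bD$. Under $\varphi^*$, each side of it is therefore zero
exactly when its variable is zero. Thus $\varphi^*$ is clean.

Next, if $\varphi$ satisfies a homogeneous equation $e$, then $\varphi^*$
satisfies all its pieces. Indeed, let $r$ be the common value of the two sides
of $e$ under $\varphi$. If $r=0$, all terms in the pieces vanish under
$\varphi^*$. If $r\ne0$, exactly one term from each side does not vanish. These
two terms have value $r$, so they are paired with each other.

Now let $(e',v_C)$ be counted in $\dam_{S^*}(\zero,\varphi^*)$. Then $e'$ is a
piece of a homogeneous equation $e$, which $\varphi$ violates by the previous
paragraph. Moreover, $v\in V(e)$ and $\varphi(v)\in C$. So $(e,v)$ is counted
in $\dam_S(\zero,\varphi)$. The map $(e',v_C)\mapsto(e,v)$ is injective,
because $\varphi(v)$ determines $C$ and $v_C$ occurs in only one piece of $e$.
\end{proof}

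\subsection{Separators and Disjoint Paths}\label{ssec:menger}

The \emph{equation graph} of a system has the equations as its vertices, with
$e$ and $e'$ adjacent if $V(e)\cap V(e')\ne\emptyset$.

\begin{lemma}\label{lem:menger}
Let $\beta$ be an assignment to a system with equation graph $H$, and put
$P=\viol(\zero)$ and $Q=\viol(\beta)$.
\begin{enumerate}[(a)]
\item From a $P$--$Q$ separator $X$ one can compute in polynomial time an
assignment $\sigma$ of cost at most $|X|$ with $\sigma(x)\in\{0,\beta(x)\}$ for
every variable $x$.
\item Let $L'\subseteq Q$ consist of the last vertices of $m$ vertex-disjoint
$P$--$Q$ paths. Let $\psi$ be clean, let $w=\dam(\zero,\psi)$, and define
\[
  \chi(x)=\begin{cases}\psi(x)&\text{if }\psi(x)\ne0,\\
  \beta(x)&\text{otherwise.}\end{cases}
\]
Then $\chi$ satisfies at least $m-w$ equations of $L'$, and
$\dam(\beta,\chi)\le w$.
\end{enumerate}
\end{lemma}
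\begin{proof}
(a) Let $K$ be the set of equations reachable from $P\setminus X$ in $H-X$. Let
$\sigma$ equal $\beta$ on $V(K)$ and zero elsewhere. An equation in $K$ is not
in $Q$, so $\sigma$ satisfies it. An equation outside $K\cup X$ is not in $P$
and has no variable in $V(K)$, so $\sigma$ satisfies it as well.

(b) Let $Z=\viol(\psi)$. As $\psi$ is clean, $Z\cap P=\emptyset$, and
so $|Z|\le w$ by~\eqref{eq:damage}. Hence at least $m-w$ of the paths avoid
$Z$. Consider such a path. Its first equation is satisfied by $\psi$ but not by
$\zero$, so $\psi$ is non-zero on one of its variables, and by cleanness on all
of them. The next equation shares one of these variables and is also satisfied
by $\psi$, so the same holds there, and so on along the path. Thus $\chi$
agrees with $\psi$ on the variables of the last equation, and satisfies it.

For the second claim, let $(e,x)$ be counted in $\dam(\beta,\chi)$, so that
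$\beta$ satisfies $e$ and $\chi$ does not. If $\psi$ satisfied $e$, then by
cleanness $\chi$ would agree on all of $V(e)$ with $\psi$ or with $\beta$, and
would satisfy $e$. Hence $e\in Z=Z\setminus P$. Also, $\chi(x)\ne\beta(x)$
implies $\psi(x)\ne0$. So $(e,x)$ is counted in $\dam(\zero,\psi)$.
\end{proof}

\subsection{Improving an Assignment}\label{ssec:improve}

\begin{proof}[Proof of Lemma~\ref{lem:improve}]
We use downward induction on $i$. The algorithm \Improve{\ell} always fails.
This is correct, since an $\ell$-certificate would have to equal $\alpha$ and
satisfy an equation of $L\subseteq\viol(\alpha)$.

Let $i<\ell$. Substituting $v+\alpha(v)$ for each variable $v$ changes only the
constant terms of $S$. It translates all assignments by $-\alpha$ and preserves
violated equations, damage and congruence. We may therefore assume
$\alpha=\zero$. For each $g\colon V(L)\to I_i$ in turn, \Improve{i} does the
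following.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\begin{enumerate}
\itemsep0.2em
\item Construct $S^*$ and $m$ as in Section~\ref{ssec:split}. For each variable
$v_C$, let $\beta(v_C)$ be any element of $C$.
\item Apply Theorem~\ref{thm:menger} to the equation graph of $S^*$, the sets
$P=\viol_{S^*}(\zero)$ and $Q=\viol_{S^*}(\beta)$, and the integer $m$.
\item If it gives a separator of size less than $m$, compute $\sigma$ by
Lemma~\ref{lem:menger}(a) and return $\overline{\sigma}$.
\item Otherwise, let $L'\subseteq Q$ consist of the last vertices of the $m$
paths, and call $\Improve{i+1}(S^*,\beta,L')$. If the call fails, move on to
the next $g$. If not, replace $\beta$ by its output and go to Step~2.
\end{enumerate}}}
\medskip

\noindent
The algorithm fails if it runs out of maps $g$. Step~4 does not change $\beta$
modulo $I_{i+1}$. By (B4), we thus have at all times
\begin{equation}\label{eq:invariant}
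  c-\beta(v_C)\in I_{i+1}\qquad\text{for all $v\in V$, $C\in\Gamma$ and
  $c\in C$.}
\end{equation}

\emph{Property (a).} By~\eqref{eq:invariant}, $\beta$ takes its values in
$I_i$, and hence so do $\sigma$ and $\overline{\sigma}$ in Step~3. Since
$\cost_{S^*}(\sigma)<m$, Lemma~\ref{lem:split}(a) gives
$\cost_S(\overline{\sigma})<\cost_S(\zero)$.

\emph{Running time.} There are at most $|R|^{2|L|}$ maps $g$. For each of them,
$S^*$ has size at most $2|R|n$. Every successful call in Step~4 lowers
$\cost_{S^*}(\beta)$, so there are $O(n)$ rounds per map. Each round takes
polynomial time, plus at most one call with $|L'|=m\le|L|$. The recursion has
depth at most $\ell$, so the total time is
$|R|^{2\ell|L|}n^{O(\ell)}=2^{O(|L|)}n^{O(1)}$.

\emph{Property (b).} Let $\varphi\colon V\to I_i$ be an $i$-certificate. Unless
the algorithm has already returned an assignment, it reaches the map
$g=\varphi|_{V(L)}$. We show that no call in Step~4 fails for this $g$, so that
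the loop must end in Step~3.

By Lemma~\ref{lem:split}(b), the assignment $\psi=\varphi^*$ is clean, and
$w=\dam_{S^*}(\zero,\psi)$ is at most $\dam_S(\zero,\varphi)$. The certificate
$\varphi$ satisfies exactly $m$ equations of $L$, so $m>(\ell-i)w$. Consider a
call $\Improve{i+1}(S^*,\beta,L')$, and define $\chi$ as in
Lemma~\ref{lem:menger}(b). Each value $\chi(v_C)$ lies in $C$ or equals
$\beta(v_C)$, so $\chi$ is congruent to $\beta$ modulo $I_{i+1}$
by~\eqref{eq:invariant}. By Lemma~\ref{lem:menger}(b), the number of equations
of $L'$ that $\chi$ satisfies is at least
\[
  m-w\;>\;(\ell-i-1)\,w\;\ge\;(\ell-i-1)\dam_{S^*}(\beta,\chi).
\]
Thus $\chi$ is an $(i+1)$-certificate for $(S^*,\beta,L')$, and by induction
the call does not fail.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that constant-factor FPT-approximability over Bergen rings
follows from linearity and Menger's theorem. The proof uses only (B1)--(B4).
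The requirement that classes be cosets, which serves in~\cite{DJOOW24} to test
subsystems for consistency in polynomial time, can be dropped from the
hypothesis. Our algorithm needs no subroutine for solving linear systems.

The factor $2\ell$ has two sources. The $2$ comes from~\eqref{eq:damage}, and
it is paid only once because neither splitting nor the passage from $\psi$ to
$\chi$ increases the damage. The $\ell$ comes from losing up to $w$ paths at
each level. For the rings $\ZZ_{p^d}$, the more involved algorithms
of~\cite{DJOOW25,DJOOW26} achieve factors $2$ and $1$, and we do not recover
those bounds. It would be interesting to know whether an equally short argument
gives a factor independent of $\ell$ for all Bergen rings. The degree of the
polynomial in our running time also grows with $\ell$, and we leave open
whether this can be avoided.

\end{document}
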